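\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lm}[1]{\mathbb{L}^2(#1)}
\newcommand{\ca}{\tilde{\measuredangle}}
\newcommand{\eps}{\varepsilon}

\title{Kirszbraun extension of anti-Lipschitz maps into Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Lorentzian analogue of the extension theorem of Kirszbraun and Lang--Schroeder. Let $X$ be a globally hyperbolic spacetime with timelike curvature bounded below by $K$, and let $Y$ be a regular, globally hyperbolic Lorentzian length space with curvature globally bounded above by $K$. Subject to a size bound if $K<0$, every $1$-anti-Lipschitz map from a timelike chain in $X$ into $Y$ extends to a $1$-anti-Lipschitz, causality preserving map on the causal hull of the chain. Products with Alexandrov spaces are admissible sources as well. The extension property characterises both curvature bounds, and among finite sets with a last point it characterises chains. For maps between Minkowski spaces that also respect spacelike separations, we obtain extensions from arbitrary subsets. The main tool is a method for controlling spacelike curves by timelike triangle comparison alone.
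\end{abstract}

\tableofcontents

\section{Introduction}

Lorentzian length spaces \cite{KS18} make it possible to ask which structural theorems of Alexandrov geometry survive in Lorentzian signature. This work concerns the theorem that ties lower and upper curvature bounds together.

In the metric setting, Kirszbraun \cite{Kir34} showed that a $1$-Lipschitz map between Euclidean spaces, defined on any subset, has a $1$-Lipschitz extension. Lang and Schroeder \cite{LS97} proved the same for maps from spaces of curvature $\geq k$ to complete CAT($k$) spaces, with a bound on the size of the image if $k>0$. Conversely, the extension property characterises these curvature bounds \cite{AKP11}.

The Lorentzian counterparts of $1$-Lipschitz maps are the \emph{long} maps, which satisfy $\tau(f(x),f(y))\geq\tau(x,y)$. They are \emph{strongly long} if they also preserve $\leq$. In their version of Reshetnyak's Majorisation Theorem, Beran and Rott \cite{BR25} fill timelike loops by long maps defined on convex regions of the model plane. They ask for a Kirszbraun theorem for long maps and point out that this is a problem even for Minkowski space. To our knowledge, the only extension result so far is the McShane-type lemma for real-valued functions \cite[Lemma 3.5]{Octet}.

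Call a set $A$ a \emph{chain} if any two distinct points of it are timelike related, as is the case for a timelike curve. Write $J(A)=J^+(A)\cap J^-(A)$ for its causal hull. Our main result is the following.

\begin{thm}[Kirszbraun extension, Lorentzian version]\label{thm:intro}
Let $X$ be a smooth globally hyperbolic spacetime with timelike curvature bounded below by $K$. If $K=0$, then $X$ may also be the Lorentzian product of $\R$ with a finite-dimensional Alexandrov space of non-negative curvature. Let $Y$ be a regular, globally hyperbolic Lorentzian length space with curvature globally bounded above by $K$. Let $A\subseteq X$ be a chain and $f:A\to Y$ a long map with $\tau(f(a),f(b))<D_K/2$ for all $a,b\in A$. Then $f$ extends to a strongly long map $J(A)\to Y$.
\end{thm}

The size bound is void for $K\geq0$. There are no assumptions on dimensions, spacelike curvature, cut points or geodesic completeness. Whereas majorisation produces one particular planar boundary together with a filling, Theorem \ref{thm:intro} fills in any long data on any chain. It passes to Gromov--Hausdorff limits of sources (Corollary \ref{cor:limit}), and both curvature bounds are necessary (Proposition \ref{prop:char}).

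The restriction to chains cannot be dropped either. For a finite set with a last point which is not a chain, extension into the Minkowski plane fails, even if one allows an arbitrary fixed loss in the anti-Lipschitz constant (Proposition \ref{prop:fail}). The reason is that a long map may pull spacelike related points far apart. Between Minkowski spaces, and more generally between products, forbidding this restores the extension theorem for \emph{all} subsets (Theorem \ref{thm:product}).

The proof of Theorem \ref{thm:intro} adds one point of the chain at a time and repairs the previous map by coning it off towards the new point. This scheme goes back to Brehm \cite{Bre81} in the Euclidean case. In $X$ we carry it out along an analogue of the radial curves of Perelman and Petrunin, see \cite{Pet07,AKP24}. Gradient flows of modified Lorentzian distances were recently used for almost-splitting in \cite{GGM26}. The specifically Lorentzian difficulty is that the base of the cone over a timelike curve may be spacelike, and neither the time separation nor the curvature bound of $Y$ speaks about such curves. We measure them by the angle they subtend at a point in their future. Proposition \ref{prop:vertex} shows that the resulting bound on their signed speed is retained, without loss, when the observing point is changed.

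\section{Preliminaries}

For Lorentzian pre-length spaces and their curvature bounds see \cite{KS18,BKR24}. We follow the sign conventions of \cite{BR25}. Thus $\tau\geq0$, the model space $\lm K$ is de Sitter for $K>0$ and anti-de Sitter for $K<0$, and $D_K=\pi/\sqrt{-K}$ if $K<0$, while $D_K=\infty$ otherwise. A geodesic $[x,y]$ is a continuous timelike distance realiser parametrised by $\tau$-arclength. Comparison angles in $\lm K$ are denoted by $\ca$.

Let $\sn$ solve $\sn''=K\sn$ with $\sn(0)=0$ and $\sn'(0)=1$. Put $\cs=\sn'$, $\ct=\cs/\sn$ and $\md(r)=\int_0^r\sn$. Then $\cs=1+K\md$ and $\sn^2=2\md+K\md^2$. On $(0,D_K/2)$ the function $\sn$ is increasing, and $\ct$ is positive and decreasing. In polar coordinates on the past of a point, the metric of $\lm K$ is $dr^2-\sn^2(r)d\theta^2$. For $r>r'$ let $T(r,r',\theta)$ be the time separation from $(r,0)$ to $(r',\theta)$. The Law of Cosines \cite{BS23} reads
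\begin{equation}\label{eq:cos}
\md T(r,r',\theta)=\bigl(\md(r-r')-\sn(r)\sn(r')(\cosh\theta-1)\bigr)^+ .
\end{equation}

We list the properties of $Y$ that will be used. They hold for the spaces in Theorem \ref{thm:intro}.

\begin{dfn}[Targets]\label{def:target}
A Lorentzian pre-length space $Y$ is a \emph{$K$-target} if:
\begin{enumerate}
\item $\leq$ is a closed partial order with compact diamonds, and each point lies in the closure of its timelike past and of its timelike future.
\item The set $\{\tau<D_K\}$ is open, $\tau$ is continuous on it, and points $x\ll y$ with $\tau(x,y)<D_K$ are joined by a geodesic.
\item $\tau(x,y)\geq\tau(\bar x,\bar y)$ whenever $x,y$ lie on a timelike triangle with sides shorter than $D_K$ and $\bar x,\bar y$ are their comparison points in $\lm K$.
\end{enumerate}
\end{dfn}

In the preparatory statements, all points of $Y$ lie in a fixed diamond $J(p_-,p_+)$ with $R=\tau(p_-,p_+)<D_K/2$. We write $[y,p]_r$ for the point on $[y,p]$ at time separation $r$ from $p$.

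\begin{lem}[Consequences of triangle comparison]\label{lem:basic}
Let $Y$ be a $K$-target.
\begin{enumerate}
\item Let $x\ll x'\ll p$, $x_1\in[x,p]$ and $x_1'\in[x',p]$. Put $\Delta=\tau(x,p)-\tau(x',p)$ and $\Delta_1=\tau(x_1,p)-\tau(x_1',p)$. If $\Delta_1>0$, then
\[
\tau(x_1,x_1')^2\geq\tau(x,x')^2+\Delta_1^2-\Delta^2-O(\Delta^4+\Delta_1^4).
\]
\item Let $v,w\in I^+(x)$ be timelike related, in either order, and let $x_t\in[x,w]$ satisfy $\tau(x,x_t)=t$. Then
\[
\tau(x_t,v)\geq\tau(x,v)-t\cosh\ca_x(v,w)-O(t^2)\qquad(t\to0).
\]
The angle is bounded and the error is uniform as long as $\tau(x,v)$ and $\tau(x,w)$ are bounded away from zero.
\item Geodesics are unique, and $[y,p]_r$ depends continuously on $y\ll p$ and $r\in[0,\tau(y,p)]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Triangle comparison, \eqref{eq:cos} and the monotonicity of $\sn$ give $\md\Delta_1-\md\tau(x_1,x_1')\leq\md\Delta-\md\tau(x,x')$. Now use $\md(t)=t^2/2+O(t^4)$, $\tau(x,x')\leq\Delta$ and $\tau(x_1,x_1')\leq\Delta_1$.

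(ii) Triangle comparison gives $\tau(x_t,v)\geq T(\tau(x,v),t,\ca_x(v,w))$. Expand this by \eqref{eq:cos}.

(iii) Let $y_n\to y$ and $r_n\to r$, choose any geodesics, and let $z$ be an accumulation point of $[y_n,p]_{r_n}$. Then $y\leq z\leq p$. Let $w=[y,p]_{r'}$ with $0<r'<\tau(y,p)$. For large $n$ we have $y_n\ll w$, and $\ca_p(y_n,w)\to0$. Triangle comparison therefore yields $z\leq w$ if $r'<r$ and $w\leq z$ if $r'>r$. Letting $r'\to r$ gives $z=[y,p]_r$. Continuity follows by compactness, and uniqueness by taking $y_n=y$.
\end{proof}

\begin{dfn}[Sources]
A \emph{$K$-source} is a space of one of the following kinds.
\begin{enumerate}
\item A smooth globally hyperbolic spacetime $(X,g)$ of signature $(+,-,\dots,-)$ such that for each unit timelike $v$ the Jacobi operator $w\mapsto\mathrm{Riem}(w,v)v$ on $v^\perp$ has eigenvalues $\geq-K$. By \cite{BKOR25}, this condition is equivalent to curvature bounded below by $K$ in the sense of triangle comparison.
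\item For $K=0$, a Lorentzian product $\R\times W$, where $W$ is a complete finite-dimensional Alexandrov space of non-negative curvature.
\end{enumerate}
\end{dfn}

On a product we write $\sigma((t,w),(t',w'))=(t-t')^2-d(w,w')^2$, so that $\tau^2=\sigma$ on causal pairs. Lipschitz conditions on a source refer to an auxiliary complete Riemannian metric in case (i) and to the product metric in case (ii). A Lipschitz curve $c$ has, almost everywhere, a \emph{signed squared speed} $Q(c)$. It is $g(c',c')$ in case (i), and $(t')^2-|w'|^2$ for $c=(t,w)$ in case (ii).

A function on an open subset of $X$ that is Lipschitz along every Lipschitz curve with compact domain is locally Lipschitz. Indeed, otherwise one joins a rapidly converging sequence of pairs with unbounded difference quotients by shortest paths. We also use that $\tau(o,\cdot)$ is locally Lipschitz on $I^+(o)$, see \cite[Section 3]{McC20} for the smooth case.

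\begin{dfn}[Steepness towards the past]
Let $O\subseteq X$ be open and $\lambda\geq1$. A locally Lipschitz function $h:O\to[0,\infty)$ is called \emph{$\lambda$-steep} if $h(x)\geq h(y)+\lambda\tau(x,y)$ whenever $x\ll y$ and $h(y)>0$.
\end{dfn}

Maxima of $1$-steep functions are $1$-steep. If $h$ is $1$-steep and $c$ is a Lipschitz curve in $\{h>0\}$, then
\begin{equation}\label{eq:steep}
((h\circ c)')^2\geq Q(c)\quad\text{almost everywhere}.
\end{equation}
To see this, note that where $Q(c)>0$ the points $c(u)$ and $c(u+\delta)$ are timelike related, with time separation at least $\delta\sqrt{Q(c)}-o(\delta)$.

\section{Extension}

This section contains the proof of Theorem \ref{thm:intro}. We work first in the target, then in the source, and finally combine the two. We begin with a substitute for the comparison angle that makes sense for points which are not causally related.

\begin{dfn}[Angular distance]
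Let $Y$ be a $K$-target, $\varrho>0$ and $\tau(y,p),\tau(y',p)\geq\varrho$. Let $\Theta^p_\varrho(y,y')$ be the least $\theta\in[0,\infty]$ such that
\[
\tau([y,p]_r,[y',p]_{r'})\geq T(r,r',\theta)\quad\text{and}\quad\tau([y',p]_r,[y,p]_{r'})\geq T(r,r',\theta)
\]
for all $0<r'<r\leq\varrho$. Here $T(r,r',\infty)=0$.
\end{dfn}

\begin{lem}[Properties of the angular distance]\label{lem:angle}
$\Theta^p_\varrho$ is symmetric, satisfies the triangle inequality, and depends only on $[y,p]_\varrho$ and $[y',p]_\varrho$. If $y\ll y'$, then $\Theta^p_\varrho(y,y')\leq\ca_p(y,y')$.
\end{lem}

\begin{proof}
Let $\theta>\Theta^p_\varrho(y,y')$ and $\theta'>\Theta^p_\varrho(y',y'')$. A timelike segment in $\lm K$ from $(r,0)$ to $(r'',\theta+\theta')$ crosses the ray of angle $\theta$ at a radius $r'\in(r'',r)$. So $T(r,r'',\theta+\theta')=T(r,r',\theta)+T(r',r'',\theta')$ with both terms positive. The reverse triangle inequality at $[y',p]_{r'}$ gives $\Theta^p_\varrho(y,y'')\leq\theta+\theta'$. The last claim is triangle comparison, and the others are clear.
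\end{proof}

\begin{dfn}[Controlled curves]
Let $I$ be a compact interval and $q\in L^\infty(I)$. A map $y:I\to I^-(p)$ is \emph{$q$-controlled at $p$} if $s=\tau(y,p)$ is Lipschitz, $(s')^2\geq q$ almost everywhere, and
\[
\Theta^p_\varrho(y(u),y(v))\leq\int_u^v\frac{\sqrt{(s')^2-q}}{\sn(s)}\qquad\text{whenever }u<v\text{ and }\varrho<\min_{[u,v]}s.
\]
\end{dfn}

For a smooth curve in $\lm K$ this says that its signed squared speed is at least $q$. The function $q$ is allowed to be negative. By Lemma \ref{lem:angle} the condition is local in $I$, and it persists when $q$ is decreased. The next statement is the core of the argument.

\begin{prop}[Change of vertex]\label{prop:vertex}
Let $y$ be $q$-controlled at $p$, let $s=\tau(y,p)$, and let $\rho$ be a Lipschitz function with $0<\rho<s$. Put
\[
z(u)=[y(u),p]_{\rho(u)},\qquad\hat q=(\rho')^2-\sn^2(\rho)\,\frac{(s')^2-q}{\sn^2(s)} .
\]
\begin{enumerate}
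\item If $\rho$ is decreasing and $\hat q\geq1$, then $\tau(z(u),z(v))\geq v-u$ for $u<v$.
\item $z$ is $\hat q$-controlled at every point $p'\gg p$.
\end{enumerate}
\end{prop}

\begin{proof}
Both claims are local, so we may assume $0<2\rho_1<\rho<\rho_2<s$ on $I$ for constants $\rho_1,\rho_2$. Let $\theta$ be a primitive of $\sqrt{(s')^2-q}/\sn(s)$, so that $\hat q=(\rho')^2-\sn^2(\rho)(\theta')^2$. With $P(u,r)=[y(u),p]_r$ the hypothesis gives
\begin{equation}\label{eq:sector}
\tau(P(u,r),P(v,r'))\geq T(r,r',|\theta(u)-\theta(v)|)\qquad(0<r'<r\leq\rho_2).
\end{equation}
In (i), the curve with polar coordinates $(\rho,\theta)$ in $\lm K$ is future-directed with speed at least one, and the claim follows from \eqref{eq:sector}. We turn to (ii). Put $H(u,r)=\tau(P(u,r),p')$ and $h(u)=H(u,\rho(u))$.

\textbf{Lipschitz bounds: }
Apply the reverse triangle inequality, and Lemma \ref{lem:basic}(ii) to the triangles $\Delta(P(u,r),p,p')$. This gives a constant $C$ with
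\begin{equation}\label{eq:bilip}
r-r'\leq H(u,r)-H(u,r')\leq C(r-r')\qquad(\rho_1/2\leq r'\leq r\leq\rho_2).
\end{equation}
By \eqref{eq:sector}, after enlarging $C$ we have $P(u,r)\ll P(v,r-C|u-v|)$ for $r\in[\rho_1,\rho_2]$ and small $|u-v|>0$. Hence $H(u,r)\geq H(v,r)-C^2|u-v|$. So $H$ is Lipschitz on $I\times[\rho_1,\rho_2]$, and $h$ is Lipschitz.

\textbf{Moving to a generic curve: }
For $0<\eps<\rho_1$ define $\rho_\eps(u)\in[\rho(u)-\eps,\rho(u))$ by
\[
H(u,\rho_\eps(u))=h(u)-\eps,
\]
and put $z_\eps(u)=P(u,\rho_\eps(u))$. By \eqref{eq:bilip} the functions $\rho_\eps$ have a common Lipschitz constant. For each $u$ the function $H(u,\cdot)$ is bi-Lipschitz, so it is differentiable at $\rho_\eps(u)$ for almost every $\eps$. By Fubini's theorem, almost every $\eps$ has this property for almost every $u$. Fix such an $\eps$.

\textbf{Comparing nearby points: }
Let $x=z_\eps(u)$ and $x'=z_\eps(v)$, where $\delta=|u-v|>0$ is small. Put
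\[
\xi=\rho_\eps(u)-\rho_\eps(v),\qquad\eta=h(u)-h(v),\qquad\zeta=\sn(\rho_\eps(u))\,|\theta(u)-\theta(v)| .
\]
Since $x$ and $x'$ need not be causally related, we introduce three auxiliary points. For constants $L,M$ and a fixed $t\in(0,\rho_1/2]$, let
\[
x^-=P(u,\rho_\eps(u)+L\delta),\qquad w=P(u,\rho_\eps(u)-t),
\]
and let $x^+\in[x',p']$ satisfy $\tau(x',x^+)=M\delta$. Thus $x$ lies on $[x^-,w]$. Set
\[
\kappa_-=\frac{\tau(x^-,p')-\tau(x,p')}{L\delta},\qquad\kappa_+=\cosh\ca_x(w,p').
\]
By \eqref{eq:bilip} and \eqref{eq:cos} we may enlarge $C$, independently of $u,v,t,L,M$, so that $1\leq\kappa_\pm\leq C$ and $|\xi|,|\eta|,\zeta\leq C\delta$. Take $L=3C$ and $M=10C^2$. The error terms below may depend on $t$, but they are uniform in $u$ and $v$.

From \eqref{eq:sector} we get $\tau(x^-,x')^2\geq(L\delta+\xi)^2-\zeta^2-O(\delta^3)>0$. We may therefore apply Lemma \ref{lem:basic}(i) to $\Delta(x^-,x',p')$ and move $x'$ to $x^+$. Here $\Delta=L\delta\kappa_-+\eta$ and $\Delta_1=\Delta+M\delta$, so
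\begin{equation}\label{eq:first}
\tau(x^-,x^+)^2\geq(L\delta+\xi)^2-\zeta^2+2M\delta(L\delta\kappa_-+\eta)+M^2\delta^2-O(\delta^3).
\end{equation}
Next, \eqref{eq:sector} and the reverse triangle inequality give $t-\xi-O(\delta^2)\leq\tau(x',w)\leq t-\xi$. In particular $\cosh\ca_{x'}(w,p')=\kappa_++O(\delta)$. Lemma \ref{lem:basic}(ii) for $\Delta(x',w,p')$ shows that $x^+\ll w$, and that $\chi=\tau(x,w)-\tau(x^+,w)$ satisfies
\[
0<\xi+M\delta\leq\chi\leq\xi+M\delta\kappa_++O(\delta^2).
\]
Now apply Lemma \ref{lem:basic}(i) to $\Delta(x^-,x^+,w)$ and move $x^-$ to $x$. This time $\Delta=L\delta+\chi$ and $\Delta_1=\chi$. Together with \eqref{eq:first} we obtain
\begin{align*}
\tau(x,x^+)^2&\geq\tau(x^-,x^+)^2-L^2\delta^2-2L\delta\chi-O(\delta^4)\\
&\geq\xi^2-\zeta^2+2M\delta\eta+M^2\delta^2-2LM\delta^2(\kappa_+-\kappa_-)-O(\delta^3).
\end{align*}
The last line is positive for small $\delta$ by the choice of $M$, so $x\ll x^+$.

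Fix $\varrho<\min h-\eps$. By Lemma \ref{lem:angle} we have $\Theta^{p'}_\varrho(x,x')=\Theta^{p'}_\varrho(x,x^+)\leq\ca_{p'}(x,x^+)$. Since $\tau(x,p')-\tau(x^+,p')=\eta+M\delta$, equation \eqref{eq:cos} yields
\begin{equation}\label{eq:key}
\sn^2(h(u)-\eps)\,\Theta^{p'}_\varrho(x,x')^2\leq\eta^2-\xi^2+\zeta^2+2LM\delta^2(\kappa_+-\kappa_-)+O(\delta^3).
\end{equation}

\textbf{Integrating: }
With $t=\rho_1/2$, inequality \eqref{eq:key} shows that $z_\eps$ is Lipschitz with respect to $\Theta^{p'}_\varrho$. Let $u$ be a point at which $h,\theta,\rho_\eps$ are differentiable and $\kappa=\partial_rH(u,\rho_\eps(u))$ exists. Then $\kappa_-\to\kappa$ as $\delta\to0$, and by \eqref{eq:cos} also $\kappa_+\to\kappa$ as $t\to0$. Divide \eqref{eq:key} by $\delta^2$, let $\delta\to0$, and then let $t\to0$. It follows that
\[
\beta_\eps=\sqrt{(h')^2-(\rho_\eps')^2+\sn^2(\rho_\eps)(\theta')^2}
\]
is real, and that the $\Theta^{p'}_\varrho$-speed of $z_\eps$ is at most $\beta_\eps/\sn(h-\eps)$ almost everywhere. Hence
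\begin{equation}\label{eq:integrated}
\Theta^{p'}_\varrho(z_\eps(u),z_\eps(v))\leq\int_u^v\frac{\beta_\eps}{\sn(h-\eps)}\qquad(u<v).
\end{equation}

\textbf{Returning to the original curve: }
Fix $\varrho<\min h$ and let $\eps\to0$ through values as above. We have $z(u)\ll z_\eps(u)$, and the time separations of these points to $p'$ differ by $\eps$. So $\Theta^{p'}_\varrho(z(u),z_\eps(u))\to0$ by Lemma \ref{lem:angle} and \eqref{eq:cos}. Moreover $\rho_\eps\to\rho$ uniformly, $\rho_\eps'\rightharpoonup\rho'$ in $L^2$, and $\beta_\eps\rightharpoonup\beta$ along a subsequence. Weak lower semicontinuity of the $L^2$-norm on each measurable subset of $I$ gives
\[
\beta^2+(\rho')^2\leq(h')^2+\sn^2(\rho)(\theta')^2,\qquad\text{that is,}\qquad\beta^2\leq(h')^2-\hat q .
\]
So \eqref{eq:integrated} yields the required inequality in the limit. The same argument applies on every subinterval of $I$, which proves (ii).
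\end{proof}

We now turn to the source. For a Lipschitz curve $c$ in $X$ and a Lipschitz function $s$ with values in $(0,D_K/2)$, put
\[
\omega(c,s)=\frac{(s')^2-Q(c)}{\sn^2(s)} .
\]
If $X=\lm K$ and $s=\tau(c,a)$, this is the squared angular speed of $c$ as seen from $a$. Under a lower curvature bound it should not increase when $c$ is pushed away from $a$. The following flow achieves this, also beyond the cut locus.

\begin{lem}[Radial flow]\label{lem:flow}
Let $X$ be a $K$-source, $o\ll a$ with $\tau(o,a)<D_K/2$, and $\delta>0$. Put $U=\{x\in I^+(o):\tau(x,a)>\delta\}$. There are a $1$-steep function $h>0$ on $U$ with $\tau(\cdot,a)-\delta\leq h\leq\tau(\cdot,a)$, and a locally Lipschitz map
\[
(x,t)\mapsto(\alpha_t(x),s_t(x))\in U\times(0,\infty)
\]
on an open subset $\{t<t_{\max}(x)\}$ of $U\times[0,\infty)$, with the following properties.
\begin{enumerate}
\item $\alpha_0(x)=x$, $s_0(x)=h(x)$ and $s_t(x)\leq h(\alpha_t(x))$. The derivative $\partial_ts_t(x)$ is continuous and positive.
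\item $\tau(\alpha_{t'}(x),\alpha_t(x))\geq s_{t'}(x)-s_t(x)$ for $t<t'$, and $\tau(o,\alpha_t(x))\to0$ as $t\to t_{\max}(x)$.
\item If $(c(u),t(u))$ is a Lipschitz curve in the domain, then $\omega(\alpha_t(c),s_t(c))\leq\omega(c,h\circ c)$ almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
We treat spacetimes first.

\textbf{Smoothing the distance: }
Let $B=\{x\in J(o,a):\tau(x,a)\geq\delta\}$. We construct a smooth function $h$ near $B$ with $\tau(\cdot,a)-\delta<h<\tau(\cdot,a)$ such that $m=\md(h)$ has past-directed timelike gradient and
\begin{equation}\label{eq:hess}
\Hess m>(1+Km)\,g,\qquad g(\nabla m,\nabla m)>2m+Km^2 .
\end{equation}
The first inequality is meant on all non-zero vectors, including spacelike ones.

Let $x\in B$, and let $\gamma:[0,\ell]\to X$ be a maximiser from $x$ to $a$. Split $v\in T_xX$ into its parts $v^\parallel$ and $v^\perp$ tangent and normal to $\gamma$, and extend them by parallel transport. For small $v$ let $\psi(\exp_xv)$ be the length of the curve
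\[
t\mapsto\exp_{\gamma(t)}\Bigl(\frac{\ell-t}{\ell}\,v^\parallel+\frac{\sn(\ell-t)}{\sn(\ell)}\,v^\perp\Bigr).
\]
Then $\psi$ is smooth, $\psi\leq\tau(\cdot,a)$, $\psi(x)=\ell$ and $\nabla\psi(x)=-\gamma'(0)$. The second variation formula and the bound on the Jacobi operator give $\Hess\psi\geq-\ct(\ell)(d\psi^2-g)$ at $x$. Here $d\psi^2-g$ is positive semidefinite with kernel $\R\gamma'(0)$.

Put $\tilde h=(1+\beta)(\tau(\cdot,a)-\delta/2)$. Choose $\beta>0$ so small that $\tilde h<\tau(\cdot,a)$ and $(1+\beta)\ct(\tau(\cdot,a))<\ct(\tilde h)$ on $B$. The function $m_\gamma=\md((1+\beta)(\psi-\delta/2))$ touches $\md(\tilde h)$ from below at $x$. At this point
\[
\Hess m_\gamma\geq(1+\beta)^2\cs(\tilde h)\,d\psi^2-(1+\beta)\sn(\tilde h)\ct(\ell)\,(d\psi^2-g)>\cs(\tilde h)\,g ,
\]
and $\nabla m_\gamma$ has norm $(1+\beta)\sn(\tilde h)$. So $m_\gamma$ satisfies \eqref{eq:hess} at $x$.

The maximisers from $B$ to $a$ form a compact family. Hence there are $b,\varrho>0$ such that the functions $m_x=m_\gamma-b\,d(x,\cdot)^2$ are smooth on the auxiliary balls of radius $2\varrho$ about $x$, have uniformly bounded derivatives of first and second order, and satisfy \eqref{eq:hess} with a uniform margin. Let $x$ range over a finite $\nu$-dense subset of $B$. As $\nu\to0$, the maximum of the $m_x$ tends to $\md(\tilde h)$ uniformly on $B$, whereas $m_x\leq\md(\tilde h)-b\varrho^2$ at distance at least $\varrho$ from $x$.

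Let $m$ be the regularised maximum of the $m_x$, obtained by mollifying the function $\max$ at scale $\nu$ \cite[Lemma I.5.18]{Dem}. It is unaffected by arguments more than $2\nu$ below the maximum, so for small $\nu$ it is well defined and smooth near $B$. At each point, $dm$ is a convex combination of those $dm_x$ with $|m_x-m|\leq3\nu$, and $\Hess m$ is bounded below by the same combination of the $\Hess m_x$. The Lorentzian norm is concave on the past cone, so \eqref{eq:hess} holds for small $\nu$. Put $h=\md^{-1}(m)$. Then $g(\nabla h,\nabla h)>1$, and so $h$ is $1$-steep on $U$.

\textbf{The flow: }
On $U\times(0,D_K/2)$ consider
\[
Z=\cs(s)\nabla m+\cs(h)\sn(s)\,\partial_s,\qquad\Omega=\frac{ds^2-g}{\sn^2(s)} .
\]
Let $(\alpha_t(x),s_t(x))$ be the maximal integral curve of $Z$ starting at $(x,h(x))$. Wherever $s=h$ we have $Zh>Zs$, so $s\leq h$ is preserved. This gives (i). The curve $\alpha_t(x)$ is past-directed with speed at least $\cs(s)\sn(h)\geq\cs(h)\sn(s)=\partial_ts$. Since $s$ is bounded by $\tau(o,a)$ and grows at a definite rate, the curve leaves $U$ in finite time. As $\tau(\cdot,a)$ increases along it, it does so where $\tau(o,\cdot)=0$. This proves (ii).

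Using $d\cs(h)=K\,dm$ and $\cs'=K\sn$, the mixed terms in the Lie derivative cancel, and \eqref{eq:hess} gives
\[
\mathcal L_Z(ds^2-g)=2\cs(s)\bigl(\cs(h)\,ds^2-\Hess m\bigr)\leq2\cs(s)\cs(h)\,(ds^2-g).
\]
Since $Z(\sn^2(s))=2\cs(s)\cs(h)\sn^2(s)$, we conclude that $\mathcal L_Z\Omega\leq0$. The velocity of the curve $(\alpha_t(c),s_t(c))$ is the image of $V+t'Z$ under the differential of the flow, where $V=(c',dh(c'))$. On the graph $\{s=h\}$ one has $\Omega(V,Z)=0$ and $\Omega(Z,Z)\leq0$. Therefore $\omega(\alpha_t(c),s_t(c))\leq\Omega(V+t'Z,V+t'Z)\leq\Omega(V,V)$, which is (iii).

\textbf{The product case: }
Let $a=(0,w_a)$, and let $\Phi_t$ be the gradient flow of the $1$-concave function $\frac12d(w_a,\cdot)^2$ on $W$. The distance estimate for gradient curves \cite[Lemma 2.1.4]{Pet07} gives
\[
d(\Phi_tw,\Phi_{t'}w')\leq|e^t\bar w-e^{t'}\bar w'|,
\]
where $(0,\bar w,\bar w')$ is a Euclidean comparison triangle for $(w_a,w,w')$. Put $h=\tau(\cdot,a)$, $\alpha_t(t_0,w)=(e^tt_0,\Phi_tw)$ and $s_t=e^th$, for as long as $\alpha_t$ stays in $U$. These maps are locally Lipschitz, and the estimate becomes
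\[
(s_t(x)-s_{t'}(x'))^2-\sigma(\alpha_t(x),\alpha_{t'}(x'))\leq e^{t+t'}\bigl((h(x)-h(x'))^2-\sigma(x,x')\bigr).
\]
Passing to difference quotients gives (iii). The choices $x'=a$ and $x'=x$ give the inequalities in (i) and (ii). The curve leaves $U$ as before.
\end{proof}

\begin{prop}[Radial projection]\label{prop:proj}
Let $X$ be a $K$-source, let $O=I(o,o')$ with $\tau(o,o')<D_K/2$, and let $a\in O$ and $\eps>0$. There is a $1$-steep function $r$ on $O$ with $\tau(\cdot,a)-\eps\leq r\leq\tau(\cdot,a)$ and the following property.

Let $S:O\to[0,D_K/2)$ be $\lambda$-steep for some $\lambda>1$, and assume $S>r$ on $\{\tau(o,\cdot)\leq\eta\}$ for some $\eta>0$. Put $\rho=\max\{S,r\}$. Then there is a locally Lipschitz map $\pi:\{\rho>0\}\to\{S>0\}$ which is the identity where $S\geq r$, satisfies $S\circ\pi\geq\rho$, and obeys
\begin{equation}\label{eq:proj}
\omega(\pi\circ c,\,S\circ\pi\circ c)\leq\omega(c,\,\rho\circ c)
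\end{equation}
almost everywhere along each Lipschitz curve $c$ in $\{\rho>0\}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:flow} with $\delta=\eps/3$. Put $r=(h-2\delta)^+$ on $U$ and $r=0$ elsewhere. As $r$ vanishes where $\tau(\cdot,a)\leq2\delta$, it is locally Lipschitz and $1$-steep. For $r(x)>0$ consider
\[
G(x,t)=S(\alpha_t(x))-s_t(x)+2\delta .
\]
We have $G(x,0)=S(x)-r(x)$ and $G(x,t)\geq(S-r)(\alpha_t(x))$. The latter is positive for $t$ near $t_{\max}(x)$. While $S(\alpha_t(x))=0$ we have $G<0$. Once $S(\alpha_t(x))>0$, the function $G$ grows at rate at least $(\lambda-1)\partial_ts_t$ by Lemma \ref{lem:flow}(ii). Hence $t(x)=\min\{t\geq0:G(x,t)\geq0\}$ is well defined and locally Lipschitz, and it vanishes exactly where $S\geq r$. Define $\pi(x)=\alpha_{t(x)}(x)$ on $\{r>0\}$ and $\pi(x)=x$ on $\{S>r\}$. These two open sets cover $\{\rho>0\}$, and the definitions agree on their intersection.

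On the set of parameters where $S\circ c\geq r\circ c$, the two sides of \eqref{eq:proj} agree almost everywhere. On its complement write $s=s_{t(c)}(c)$ and evaluate $h$ and $r$ along $c$. There $S\circ\pi\circ c=s-2\delta\geq h-2\delta=r$. By Lemma \ref{lem:flow}(iii),
\[
(s')^2-Q(\pi\circ c)\leq\frac{\sn^2(s)}{\sn^2(h)}\bigl((r')^2-Q(c)\bigr)\leq\frac{\sn^2(s-2\delta)}{\sn^2(h-2\delta)}\bigl((r')^2-Q(c)\bigr).
\]
The second step uses \eqref{eq:steep}, $s\geq h$ and the fact that $\ct$ is decreasing. This is \eqref{eq:proj}.
\end{proof}

Alternating Propositions \ref{prop:proj} and \ref{prop:vertex} produces long maps that almost take the prescribed values.

\begin{lem}[Approximate extension]\label{lem:approx}
Let $a_0\ll\dots\ll a_N$ lie in a $K$-source and $p_-\ll p_0\ll\dots\ll p_N$ in a $K$-target. Assume $R=\tau(p_-,p_N)<D_K/2$ and $\tau(a_i,a_j)<\tau(p_i,p_j)$ for $i<j$. Then for any neighbourhoods $V_i$ of $p_i$ there is a strongly long map $F:J(a_0,a_N)\to J(p_-,p_N)$ with $F(a_i)\in V_i$ for all $i$.
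\end{lem}

\begin{proof}
Choose $o\ll a_0$ and $o'\gg a_N$ so close to these points that
\[
\eta:=\tau(o,a_0)<\tau(p_-,p_0),\qquad\tau(o,a_k)<\tau(p_0,p_k)\ \ (k\geq1),\qquad\tau(o,o')<D_K/2 .
\]
Let $O=I(o,o')$. Put $E_0=\{x\in O:\tau(o,x)=\eta\}$, which contains $a_0$, and $E_i=\{a_i\}$ for $i\geq1$. We prove the following by induction on $k\leq N$.

For any neighbourhoods $V_0,\dots,V_k$ of $p_0,\dots,p_k$ there are a $1$-steep function $\rho$ on $O$ and a continuous long map $F:\{\rho>0\}\to J(p_-,p_k)$ with $\tau(F,p_k)=\rho$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\inf_{E_i}\rho>0$ and $F(E_i)\subseteq V_i$ for $i\leq k$.
\item $F(x)\to p_k$ as $\rho(x)\to0$.
\item If $k<N$, then $F\circ c$ is $Q(c)$-controlled at $p_{k+1}$ for every Lipschitz curve $c$ in $\{\rho>0\}$.
\end{enumerate}
The case $k=N$ implies the lemma. Indeed, $\{\rho>0\}$ is open and contains $a_N$, so by steepness it contains $J(a_0,a_N)$. A continuous long map on an open set preserves $\leq$, because $\leq$ is closed in $Y$.

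\textbf{The first map: }
For $k=0$ take $\rho=(\eta+\eps-\tau(o,\cdot))^+$ and $F=[p_-,p_0]_\rho$, with $\eps>0$ small. Only (c) needs an argument. The constant curve $p_-$ is $0$-controlled at $p_0$. By Proposition \ref{prop:vertex}(ii), $F\circ c$ is $((\rho\circ c)')^2$-controlled at $p_1$, and \eqref{eq:steep} gives (c).

\textbf{Choices for the inductive step: }
Let $k\geq1$, let $V_0,\dots,V_k$ be given, and put $\ell=\tau(p_{k-1},p_k)$. The set $D=J(p_-,p_{k-1})$ is a compact subset of $I^-(p_k)$. Using Lemma \ref{lem:basic}(iii), choose $a\gg a_k$ in $O$ so close to $a_k$ that $[y,p_k]_t\in V_k$ for all $y\in D$ and $t\leq\tau(a_k,a)$, and that
\[
r_0:=\tau(o,a)<\tau(p_0,p_k),\qquad r_i:=\tau(a_i,a)<\tau(p_i,p_k)\quad(0<i<k).
\]
Let $r$ be given by Proposition \ref{prop:proj} for the point $a$, with error so small that $r(a_k)>0$. Then $r\leq r_0$ on $O$ and $r\leq r_i$ on $E_i$.

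Next choose $\eps\in(0,\ell)$ and neighbourhoods $V_i'$ of $p_i$, for $i<k$, such that each $y\in V_i'\cap D$ satisfies
\begin{equation}\label{eq:choice}
\tau(y,p_k)-\eps>r_i,\qquad[y,p_k]_t\in V_i\quad\text{for }\tau(y,p_k)-\eps\leq t\leq\tau(y,p_k).
\end{equation}
We also require $\tau(\cdot,p_{k-1})<\tau(a_{k-1},a_k)$ on $V_{k-1}'$. Let $\rho$ and $F$ be given by the induction hypothesis for the $V_i'$. Then $\rho(a_{k-1})<\tau(a_{k-1},a_k)$, so steepness forces $\rho(a_k)=0$.

\textbf{The function $S$: }
On $\{\rho>0\}$ put $s=\tau(F,p_k)$, so that $\ell+\rho\leq s\leq R$. By (c) the function $s$ is locally Lipschitz, and it is $1$-steep because $F$ is long. Let $2\mu>0$ be a lower bound for $\rho$ on $E_0\cup\dots\cup E_{k-1}$. Take $\Lambda>\max\{1,R/\mu\}$ and define
\[
\varphi(t)=\min\Bigl\{\Lambda(t-\ell-\mu)^+,\ t-\eps+\frac{\eps t}{2R}\Bigr\}\qquad(\ell\leq t\leq R).
\]
Then $0\leq\varphi(t)<t$, and $\varphi(t)>t-\eps$ for $t\geq\ell+2\mu$. Where $\varphi$ is positive, its slope is at least some $\lambda>1$.

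Put $S=\varphi\circ s$ on $\{\rho>0\}$ and $S=0$ elsewhere. By (b), $S$ vanishes wherever $\rho$ is sufficiently small. So $S$ is locally Lipschitz on $O$, and it is $\lambda$-steep. By \eqref{eq:choice},
\begin{equation}\label{eq:slack}
S>s-\eps>r_i\geq r\qquad\text{on }E_i\text{ for }i<k .
\end{equation}
If $x\in O$ and $\tau(o,x)\leq\eta$, then a geodesic from $x$ to $o'$ meets $E_0$. By steepness, $S(x)>r_0\geq r(x)$. Hence Proposition \ref{prop:proj} applies to $S$ and yields a map $\pi$.

\textbf{Coning towards $p_k$: }
Define
\[
\tilde\rho=\max\{S,r\},\qquad\tilde F(x)=[F(\pi(x)),p_k]_{\tilde\rho(x)}\quad\text{for }\tilde\rho(x)>0 .
\]
This makes sense because $\tilde\rho\leq S\circ\pi<s\circ\pi$. By Lemma \ref{lem:basic}(iii) and the compactness of $D$, the map $\tilde F$ is continuous and satisfies (b). On $E_i$ with $i<k$, the map $\pi$ is the identity and $\tilde\rho=S>s-\eps$ by \eqref{eq:slack}. So $\tilde F(E_i)\subseteq V_i$ by \eqref{eq:choice}. Moreover $\tilde\rho(a_k)=r(a_k)\in(0,\tau(a_k,a)]$, so $\tilde F(a_k)\in V_k$. This proves (a).

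Let $c$ be a Lipschitz curve in $\{\tilde\rho>0\}$ and put $q=Q(\pi\circ c)$. By the induction hypothesis, $y=F\circ\pi\circ c$ is $q$-controlled at $p_k$. Evaluate $s$ and $S$ along $\pi\circ c$, and $\tilde\rho$ along $c$. Since $(s')^2\geq q$, $|S'|\geq|s'|$ and $0<S<s$, inequality \eqref{eq:proj} gives
\[
\frac{(s')^2-q}{\sn^2(s)}\leq\frac{(S')^2-q}{\sn^2(S)}\leq\frac{(\tilde\rho')^2-Q(c)}{\sn^2(\tilde\rho)} .
\]
Thus Proposition \ref{prop:vertex} applies to $z=\tilde F\circ c$ with $\hat q\geq Q(c)$. Its second part gives (c). Finally, let $x\ll x'$ in $\{\tilde\rho>0\}$, and let $c$ be a geodesic between them. It lies in $\{\tilde\rho>0\}$, it has $Q(c)=1$, and $\tilde\rho$ decreases along it. The first part of Proposition \ref{prop:vertex} gives $\tau(\tilde F(x),\tilde F(x'))\geq\tau(x,x')$, which completes the induction.
\end{proof}

We can now prove the main theorem, in a form that contains Theorem \ref{thm:intro}.

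\begin{thm}[Kirszbraun extension, Lorentzian version]\label{thm:main}
Let $X$ be a $K$-source, $Y$ a $K$-target and $A\subseteq X$ a chain. Let $f:A\to Y$ be long with $\tau(f(a),f(b))<D_K/2$ for all $a,b\in A$. Then $f$ extends to a strongly long map $J(A)\to Y$.
\end{thm}

\begin{proof}
By Tychonoff's theorem, a net of maps whose values at each point stay in a compact set has a pointwise convergent subnet. In the diamonds of $Y$ occurring below, $\tau$ is continuous and $\leq$ is closed, so strong longness passes to such limits.

\textbf{Finite chains: }
Let $A=\{a_0\ll\dots\ll a_N\}$ and $p_i=f(a_i)$. If all inequalities $\tau(a_i,a_j)\leq\tau(p_i,p_j)$ with $i<j$ are strict, fix $p_-\ll p_0$ close to $p_0$, apply Lemma \ref{lem:approx} with shrinking neighbourhoods, and take a limit.

In general, fix $p_+\gg p_N$ with $\tau(p_0,p_+)<D_K/2$. Choose points $p_i'\in I(p_i,p_+)$ close to $p_i$, in the order $i=N,\dots,0$. When $p_i'$ is to be chosen, we have $\tau(p_i,p_j')>\tau(p_i,p_j)$ for all $j>i$. So we can arrange $\tau(p_i',p_j')>\tau(p_i,p_j)$. The map $a_i\mapsto p_i'$ then extends by the strict case, with values in $J(p_0,p_+)$. Let $p_i'\to p_i$ and take a limit again.

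\textbf{Arbitrary chains: }
For each $x\in J(A)$ fix $a_x,b_x\in A$ with $a_x\leq x\leq b_x$. For each finite $A'\subseteq A$ choose a strongly long extension of $f|_{A'}$. Let $F_{A'}(x)$ be its value at $x$ if $a_x,b_x\in A'$, and $f(a_x)$ otherwise. Then $F_{A'}(x)$ lies in the compact set $J(f(a_x),f(b_x))$. Any accumulation point of the net $(F_{A'})$ is a strongly long extension of $f$.
\end{proof}

The next statement applies in particular to Gromov--Hausdorff limits, in the sense of \cite{MS24}, of subsets of $K$-sources. No bound on their dimensions is needed.

\begin{cor}[Limit spaces as sources]\label{cor:limit}
Let $X$ be a Lorentzian pre-length space such that, for every $\eps>0$, every finite subset of $X$ admits a map into some $K$-source that changes $\tau$ by less than $\eps$. Let $A\subseteq X$ be a chain with first point $a_-$ and last point $a_+$. Then every long map $f$ from $A$ to a $K$-target with $\tau(f(a_-),f(a_+))<D_K/2$ has a long extension to $J(A)$.
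\end{cor}

\begin{proof}
By the limit arguments above, it suffices to treat a finite set $E\subseteq J(A)$ containing $a_\pm$, to assume that $f$ satisfies strict inequalities on $A\cap E$, and to find an extension to $E$ with values in $J(f(a_-),f(a_+))$ that is long up to an error $\eps$. Let $\iota$ be a map on $E$ as in the hypothesis. For small $\eps$ it preserves $\ll$, and $f\circ\iota^{-1}$ is long on the chain $\iota(A\cap E)$. Let $F$ be the extension given by Theorem \ref{thm:main}. For $x\in E$ put $x^*=x$ if $a_-\ll x\ll a_+$, put $x^*=a_-$ if $\tau(a_-,x)=0$, and put $x^*=a_+$ otherwise. If $x\ll y$, then $x^*\leq x\ll y\leq y^*$. So $x\mapsto F(\iota(x^*))$ is as required.
\end{proof}

\section{Sharpness and arbitrary subsets}

In this section we examine the hypotheses of Theorem \ref{thm:main}, beginning with the assumption that $A$ is a chain.

\begin{prop}[Chains are necessary]\label{prop:fail}
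Let $A$ be a finite subset of a $0$-source that has a greatest element with respect to $\ll$. The following are equivalent.
\begin{enumerate}
\item $A$ is a chain.
\item Every long map $A\to\lm0$ has a long extension to $J(A)$.
\item There is $c>0$ such that every long map $A\to\lm0$ has an extension $F$ to $J(A)$ with $\tau(F(x),F(y))\geq c\,\tau(x,y)$ for all $x,y$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:main} we only need to show that (iii) fails if $A$ is not a chain. Remove greatest elements from $A$ for as long as possible, and let $b$ be the last one removed. The remaining set $A'$ lies in $I^-(b)$ and has two distinct maximal elements $a_1,a_2$.

Use null coordinates on $\lm0$, so that $\tau^2=\Delta u\,\Delta v$, and let $L$ exceed all time separations in $A$. For $n\geq1$ put
\[
f(b)=0,\qquad f(a_1)=-L\,(n,1/n),\qquad f(a_2)=-L\,(1/n,n).
\]
Map the points after $b$ in order to the positive time axis, with gaps $L$. Map the rest of $A'$ to the time axis, in an order compatible with $\ll$ and with gaps $L$, so far in the past that the time separations to $f(a_1)$ and $f(a_2)$ exceed $L$. Then $f$ is long.

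Fix $x\ll b$ with $a_1,a_2\ll x$. An extension as in (iii) satisfies $f(a_1),f(a_2)\ll F(x)\ll0$, so both coordinates of $F(x)$ lie in $(-L/n,0)$. Thus $c\,\tau(x,b)\leq L/n$, which fails for large $n$.
\end{proof}

The maps in this proof separate $a_1$ and $a_2$ by a large spacelike distance. In products this can be excluded by means of the signed function $\sigma$. The following theorem covers maps between Minkowski spaces of any dimensions. Its proof exchanges the two time coordinates. This is in the spirit of Minty's change of variables \cite{Min62}, and of the description of causal subsets of pseudo-Euclidean spaces as Lipschitz graphs, see e.g.\ \cite{Tro24}. The additional step is to undo the exchange in a way that preserves causality.

\begin{thm}[Extension from arbitrary subsets]\label{thm:product}
Let $W$ be a complete geodesic space of non-negative Alexandrov curvature and let $W'$ be a complete CAT(0) space. Let $A\subseteq\R\times W$ be any subset. Assume that $f:A\to\R\times W'$ preserves $\leq$ and satisfies $\sigma(f(a),f(b))\geq\sigma(a,b)$ for all $a,b\in A$. Then $f$ extends to a map on $J(A)$ with the same two properties. In particular, the extension is strongly long.
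\end{thm}

\begin{proof}
Write $a=(t_a,w_a)$ and $f(a)=(s_a,z_a)$. The hypothesis on $\sigma$ says that
\[
(t_a-t_b)^2+d(z_a,z_b)^2\leq(s_a-s_b)^2+d(w_a,w_b)^2 .
\]
So $(s_a,w_a)\mapsto(t_a,z_a)$ is a well-defined $1$-Lipschitz map from a subset of the metric product $\R\times W$, which is non-negatively curved, to the metric product $\R\times W'$, which is complete and CAT(0). By \cite{LS97} it has a $1$-Lipschitz extension $(G,\zeta):\R\times W\to\R\times W'$.

Let $x=(t,w)\in J(A)$. If $a\leq x\leq b$ with $a,b\in A$, then $s_a\leq s_b$ and
\[
G(s_a,w)\leq t_a+d(w,w_a)\leq t\leq t_b-d(w,w_b)\leq G(s_b,w).
\]
Hence $s_-(x)=\sup\{s_a:a\in A,\ a\leq x\}$ is finite, $G(s_-(x),w)\leq t$, and
\[
s(x)=\min\{s\geq s_-(x):G(s,w)\geq t\}
\]
exists and satisfies $G(s(x),w)=t$. Put $F(x)=(s(x),\zeta(s(x),w))$. For $a\in A$ we have $s(a)=s_-(a)=s_a$, so $F$ extends $f$. The Lipschitz inequality for $(G,\zeta)$ is exactly $\sigma(F(x),F(x'))\geq\sigma(x,x')$.

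Finally let $x\leq x'=(t',w')$. Then $s(x')\geq s_-(x')\geq s_-(x)$ and $G(s(x'),w)\geq t'-d(w,w')\geq t$. Therefore $s(x)\leq s(x')$. Together with $\sigma(F(x),F(x'))\geq0$ this gives $F(x)\leq F(x')$.
\end{proof}

As in the metric case \cite{AKP11}, three points suffice to recover the curvature bounds from the extension property. Below, a \emph{triple} is a chain $x\ll y\ll z$ with $\tau(x,z)<D_K/2$.

\begin{prop}[Extension as curvature characterisation]\label{prop:char}\leavevmode
\begin{enumerate}
\item A smooth globally hyperbolic spacetime $X$ has curvature bounded below by $K$ if and only if every $\tau$-preserving map from a triple $A\subseteq X$ to $\lm K$ has a long extension to $J(A)$.
\item Let $Y$ satisfy Definition \ref{def:target}(i) and (ii), have unique geodesics, and satisfy $\tau<D_K/2$. Then $Y$ has curvature globally bounded above by $K$ if and only if every $\tau$-preserving map from a triple $A\subseteq\lm K$ to $Y$ has a long extension to $J(A)$.
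\end{enumerate}
\end{prop}

\begin{proof}
Every triple in $\lm K$ lies in an open diamond which is both a $K$-source and a $K$-target. So the curvature bounds imply the extension properties by Theorem \ref{thm:main}.

Conversely, let $F$ be a long extension of a $\tau$-preserving map on the vertices of a triangle, and let $w$ be an interior point of a side $[x,y]$. Then
\[
\tau(x,y)=\tau(x,w)+\tau(w,y)\leq\tau(F(x),F(w))+\tau(F(w),F(y))\leq\tau(x,y).
\]
By uniqueness of geodesics in the target, $F(w)$ is the corresponding point of $[F(x),F(y)]$. The longness of $F$ on the three sides is therefore triangle comparison, from below in (i) and from above in (ii).
\end{proof}

\section{Outlook and applications}

Theorem \ref{thm:main} gives comparison statements for arbitrarily many points, which may be useful in discrete settings. Suppose a causal set is embedded in the causal hull of a chain $A$ in a $K$-source, for instance by sprinkling, and that it contains $A$. Then, within the size bound, the existence of a strongly long map into a $K$-target with prescribed values on $A$ is decided by the pairs in $A$ alone. Similarly, consider a finite network of massive particles that collide, merge and decay, with its ends fixed on $A$. For $f$ as in the theorem, there is a network of the same combinatorial type in $Y$, with ends on $f(A)$, in which every particle lives at least as long.

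One case of the question in \cite{BR25} remains open: we do not know whether Theorem \ref{thm:main} holds when the source is an arbitrary globally hyperbolic Lorentzian length space with curvature bounded below. The curvature of the source enters our proof only through Lemma \ref{lem:flow}. What is missing in general is a flow that satisfies the estimate of that lemma along spacelike curves as well as timelike ones.

Finally, the maps of Lemma \ref{lem:approx} are continuous, but we have no modulus of continuity that survives the limit. It would be interesting to know when a continuous extension exists, and whether the bound $D_K/2$ can be relaxed to $D_K$ for $K<0$.

\end{document}
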